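\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The top degree of line bundle cohomology for type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersen and Kaneda determined which cohomology groups of a line bundle on the flag variety of type $G_2$ vanish. They did so for weights in the lowest $p^2$-alcoves in characteristic $p>5$, and for all weights in the quantum case. We give a shorter proof, which computes only the highest non-vanishing degree. Where Demazure's proof of Bott's theorem does not apply, this degree is given by one formula, apart from nine boxes of weights near the origin. No tables of decomposition numbers are used. We also correct the answer on two walls.
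\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group of type $G_2$ in characteristic $p>5$. Andersen and Kaneda \cite{AK} decided, for every weight $\lambda$ in the lowest $p^2$-alcoves and every $i$, whether the line bundle cohomology $H^i(\lambda)$ vanishes. We reprove their theorem and put it in closed form (Theorem \ref{main}). The same argument covers all weights for the quantum group at a complex root of unity of order $l>5$ prime to $6$ (Section 7).

We compute one integer for each weight, the top degree in which its cohomology is non-zero. Serre duality gives the bottom degree, and a short argument excludes gaps. Cut the plane into boxes, the translates of the restricted region. As a rule the top degree is constant on a box, and equals the number of positive coroots that are negative at its lower corner. This follows from an induction whose step is to tensor with the $7$-dimensional module. The rule has two kinds of exceptions. One consists of the weights for which Demazure's proof \cite{D} of Bott's theorem works. The other consists of nine boxes, which we settle by the rank one reflections listed in Tables 2 and 3.

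The proof in \cite{AK} starts from Andersen's theorem on $H^1$ \cite{A79} and then treats $H^4$, $H^3$ and $H^2$ chamber by chamber, with the help of figures. At the hardest alcoves it quotes decomposition numbers, and for $p=7$ it also invokes the $G_1T$-version of Lusztig's conjecture. We need none of these inputs. At those alcoves we follow, through one or two reflections, a composition factor supplied by the Frobenius morphism. All we must know about decomposition numbers comes from three short instances of Jantzen's sum formula.

The problem goes back to Andersen \cite{A81} and Humphreys \cite{H}; see the survey \cite{A22}. We know of no complete treatment other than \cite{AK}. Our basic tools are Andersen's, from \cite{A80a,A80b,A81}, and they are also used in \cite{AK}. We prove the versions we need. Several rows of Tables 2 and 3, and the idea of Section 4.3, are taken from \cite{AK}. Proposition \ref{step} is a variant of \cite[Proposition 3.3]{AK} in the style of Castelnuovo--Mumford regularity, which Gao and Raicu \cite{GR} used for the incidence correspondence. What is new is the reduction to the top degree, the formula with its induction, and the treatment of the hardest alcoves. Our answer differs from the text of \cite{AK} on two walls, see Remark \ref{corr}.

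\section{Notation and preliminaries}

\subsection{Coordinates}
Let $B$ be the Borel subgroup of the negative roots, and put $H^i=R^i\ind_B^G$. Let $\alpha$ (short) and $\beta$ (long) be the simple roots, $\omega_\alpha,\omega_\beta$ the fundamental weights, $\rho$ their sum, and $W$ the Weyl group. We represent a weight $\lambda$ by the point
\[
x=(a,b),\qquad\text{where } \lambda+\rho=p(a\omega_\alpha+b\omega_\beta).
\]
We write $H^i(x)$ for $H^i(\lambda)$, and $L(x)$ for the simple module of highest weight $\lambda$. The \emph{values} of $x$ are its pairings with the positive coroots. With roots written in the basis $\omega_\alpha,\omega_\beta$ they are:
\[
\begin{array}{c|cccccc}
\gamma&\alpha=(2,-1)&(3,-1)&(1,0)&(0,1)&(-1,1)&\beta=(-3,2)\\ \hline
\langle x,\gamma^\vee\rangle&a&a+b&2a+3b&a+2b&a+3b&b
\end{array}
\]
The dot action becomes $s_\alpha(a,b)=(-a,a+b)$ and $s_\beta(a,b)=(a+3b,-b)$. Put
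\begin{align*}
\nu(x)&=\text{the number of negative values of $x$},\\
h(x)&=\text{the largest modulus of a value of $x$},\\
t(x)&=\max\{i\mid H^i(x)\neq0\}.
\end{align*}
If all $H^i(x)$ vanish, $x$ is \emph{acyclic} and $t(x)=-\infty$. We call $x$ \emph{regular} if no value is $0$, \emph{singular} otherwise, and \emph{admissible} if all values are $<p$. The lowest $p^2$-alcoves are given by $h(x)<p$, which says that both $x$ and $-x$ are admissible.

The lines on which some value is an integer cut the plane into facets: alcoves, walls and vertices. Since $p>5$, every alcove and every wall contains a weight, and the only vertices that are weights are the \emph{special} points $z\in\Z^2$. We ignore the other vertices. The affine Weyl group $W_{\rm aff}$ contains $-1$ and the translations by $\Z^2$. For adjacent alcoves we write $A<A'$ if $A'$ is on the side of their common wall where the relevant value is larger. The words \emph{above} and \emph{below} refer to the order this generates.

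Put $e_1=(1,0)$ and $e_2=(0,1)$. The \emph{box} $z$ is $z+[0,1)^2$. Its twelve alcoves are denoted $(z;k)$ or $(m,n;k)$, where $z=(m,n)$ and $k$ is as in Figure 1. They are ordered by
\[
1<2<3<4<5<\{6,7\}<8<9<10<11<12 .
\]
The left edge is cut at heights $\frac13,\frac12,\frac23$. Across it the alcoves $1,3,4,6$ lie above the alcoves $7,9,10,12$ of the box $z-e_1$. The bottom edge is cut in the middle. Across it the alcoves $1,2$ lie above the alcoves $11,12$ of the box $z-e_2$.

\begin{figure}[ht]
\begin{minipage}{0.38\textwidth}
\begin{tikzpicture}[scale=4.8]
\draw (0,0) rectangle (1,1);
\draw (1/2,0)--(0,1/3)--(1,0)--(0,1/2);
\draw (1,0)--(0,2/3)--(1,1/3)--(0,1)--(1,0);
\draw (1,1/2)--(0,1)--(1,2/3)--(1/2,1);
\foreach \n/\x/\y in {1/.167/.111,2/.5/.1,3/.25/.31,4/.25/.44,5/.5/.41,6/.167/.722,7/.833/.278,8/.5/.59,9/.75/.56,10/.75/.69,11/.5/.9,12/.833/.889}
\node at (\x,\y) {\scriptsize\n};
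\end{tikzpicture}
\end{minipage}
\begin{minipage}{0.58\textwidth}\small
\[
\begin{array}{lll}
\text{wall}&\text{line}&\text{midpoint}\\ \hline
1|2&2u+3v=1&(1/4,1/6)\\
2|3&u+3v=1&(1/2,1/6)\\
3|4&u+2v=1&(1/2,1/4)\\
4|5&2u+3v=2&(1/2,1/3)\\
5|6,\ 7|8&u+3v=2&(1/4,7/12),\ (3/4,5/12)\\
5|7,\ 6|8&u+v=1&(3/4,1/4),\ (1/4,3/4)\\
8|9&2u+3v=3&(1/2,2/3)\\
9|10&u+2v=2&(1/2,3/4)\\
10|11&u+3v=3&(1/2,5/6)\\
11|12&2u+3v=4&(3/4,5/6)
\end{array}
\]
\end{minipage}
\caption{The alcoves of a box, in the coordinates $(u,v)=x-z$}
\end{figure}

\subsection{Standard facts}
Besides the tensor identity and the representation theory of $SL_2$, we use the following results from \cite{J}.

\begin{enumerate}[(F1)]
\item \emph{Kempf's theorem and Serre duality} (II.2, II.4). We have $H^0(x)\ne0$ if and only if $a,b>0$. If $a,b\ge0$, then $H^i(x)=0$ for $i>0$. Always $H^i(x)^*\cong H^{6-i}(-x)$. So $t(x)\le5$ unless $a,b<0$.

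\item \emph{Translation} (II.7). If two weights $x,y$ lie in one facet, an equivalence of blocks takes $H^i(wx)$ to $H^i(wy)$ and $L(wx)$ to $L(wy)$, for all $w\in W_{\rm aff}$. So we may write $H^i(F)$, $L(F)$, $t(F)$ for a facet $F$. If $F$ is in the closure of an alcove $A$, an exact functor depending only on the orbit of $F$ takes $H^i(A)$ to $H^i(F)$. If $A$ is dominant and $F$ is a wall, this functor takes $L(A)$ to $L(F)$ when $F$ is an upper wall of $A$, and to $0$ otherwise. If $A<A'$ share the wall $F$, there are an exact functor $T$ and a long exact sequence
\[
\cdots\to H^i(A)\to TH^i(F)\to H^i(A')\to H^{i+1}(A)\to\cdots .
\]

\item \emph{Strong linkage} (II.6.13). If $L(y)$ is a composition factor of $H^i(x)$, then $y$ is strongly linked to the dominant $W$-conjugate of $x$. In particular $h(y)\le h(x)$.

\item \emph{Universal coefficients} (I.4.18, with Bott's theorem in characteristic $0$). If $x$ is regular, then $H^{\nu(x)}(x)\ne0$. Any other non-zero $H^i(x)$, for regular or singular $x$, comes from torsion, and so $H^{i-1}(x)\neq0$ or $H^{i+1}(x)\ne0$.

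\item \emph{The Frobenius kernel} (II.3, II.9). Put $Z(\lambda)=\ind_B^{G_1B}\lambda$. For a fixed weight $\mu$ put $I^j(M)=R^j\ind_{G_1B}^G(M\otimes p\mu)$. Then $I^j(Z(\lambda))\cong H^j(\lambda+p\mu)$. For a $G$-module $M$ we have naturally $I^j(M)\cong M\otimes H^j(\mu)^{[1]}$, where $[1]$ is the Frobenius twist. The module $Z((p-1)\rho)$ is the simple Steinberg module $St$.

\item \emph{The sum formula} (II.8.19). Let $a,b>0$ and $h(x)<p$, and write $\chi$ for the Euler character. The composition factors of $H^0(x)$ other than $L(x)$ are the simple modules that occur in
\[
J(x)=\sum_{\gamma>0}\ \sum_{0<r<\langle x,\gamma^\vee\rangle}\chi\bigl(x-(\langle x,\gamma^\vee\rangle-r)\gamma\bigr).
\]
\end{enumerate}

By (F2) we may compute with any real point of an alcove or a wall, usually a midpoint. To interpret such a computation, move the point inside its facet to a weight, and move its $W_{\rm aff}$-conjugates along with it. The chains of reflections in (F3) and the reflections in (F6) depend only on facets, so both statements hold for real points.

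\subsection{The theorem}
Call a number $c$ \emph{tame} if $|c|\le1$, or if $c\in\Z$ and $|c|<p$. Call $x$ \emph{classical} if all its negative values are tame, or all its positive values are tame. Admissible special points are classical.

The nine boxes in Table 1 are called \emph{exceptional}. For a non-classical point $x$ in the box $z$ we define $\tau(x)$ as follows. If $z$ is not exceptional, then
\[
\tau(x)=\nu(z).
\]
If $z$ is exceptional, take the entry of Table 1 for the alcove containing $x$, or for the upper alcove if $x$ is on a wall. This entry is $\tau(x)$, except that we subtract $1$ on the four segments
\begin{equation}\label{seg}
\begin{gathered}
\{b=-1,\ \tfrac32<a<2\},\qquad \{b=-2,\ 4<a<5\},\\
\{b=2,\ -4<a<-3\},\qquad \{a=-3,\ \tfrac53<b<2\}.
\end{gathered}
\end{equation}

\begin{table}[ht]
\[
\begin{array}{c|cccccccccccc}
z&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
(1,-1)&4&\bb4&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
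(2,-2)&4&4&4&4&\bb4&\bb4&\bb4&3&3&\bb3&\bb3&2\\
(3,-2)&3&3&3&\bb3&\bb3&2&\bb3&2&2&2&\bb2&\bb2\\
(4,-2)&\bb3&\bb3&2&2&2&\bb2&2&\bb2&\bb2&\bb2&\bb2&\bb2\\ \hline
(-2,0)&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&3&\bb3\\
(-2,1)&3&2&2&2&2&2&\bb2&\bb2&\bb2&\bb2&\bb2&\bb2\\
(-3,1)&4&4&4&\bb4&\bb4&\bb4&\bb4&3&\bb3&\bb3&2&2\\
(-3,2)&2&2&2&2&2&2&\bb2&\bb2&\bb2&\bb2&1&1\\
(-4,2)&\bb4&\bb4&3&3&\bb3&\bb3&\bb3&\bb3&\bb3&\bb3&2&2
\end{array}
\]
\caption{The exceptional boxes. A dot marks a classical alcove. Plain entries equal $\nu$, and bold entries equal $\nu+1$.}
\end{table}

\begin{thm}\label{main}
Let $x$ be a weight with $h(x)<p$.
\begin{itemize}
\item[i)] If $x$ is classical, then $H^i(x)\ne0$ if and only if $x$ is regular and $i=\nu(x)$.
\item[ii)] Otherwise $H^i(x)\neq0$ if and only if $6-\tau(-x)\le i\le\tau(x)$.
\end{itemize}
\end{thm}

We first locate the non-classical points. Put
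\begin{gather*}
Q^+=\{(m,n)\in\Z^2\mid m\ge1,\ n\le-2\},\qquad Q^-=\{(m,n)\in\Z^2\mid m\le-2,\ n\ge1\},\\
D=\{(a,b)\mid a>1,\ b\ge-1,\ a+3b<-1\}.
\end{gather*}
A point outside the boxes $z\in Q^\pm$ has $ab\ge0$, or $|a|\le1$, or $|b|\le1$. If $ab\ge0$ it is classical. Suppose $a>0>b$. Every value other than $b$ is at least $a+3b$, and if $a+3b<0$ every value is at most $a$. So such a point is classical unless it lies in $D$. The case $a<0<b$ is symmetric.

Thus every non-classical point lies in a box $z\in Q^\pm$ or in one of the triangles $\pm D$. The alcoves of $D$ are $(1,-1;1)$ and $(1,-1;2)$. The reflection $s_\beta$ takes them to the alcoves $(-2,0;11)$ and $(-2,0;12)$ of $-D$.

\section{Methods}

\begin{prop}\label{wall}
If $A<A'$ share the wall $F$, then
\[
t(A')=\max\{t(A)-1,\ t(F)\}.
\]
Hence $t(A)-1\le t(A')\le t(A)$, and $t(F)=t(A')$ whenever $t(A)=t(A')$. On the closure of the box $z$ we have $t\le t(z;1)$.
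\end{prop}

\begin{proof}
Translation onto $F$ gives $t(F)\le t(A)$ and $t(F)\le t(A')$. The long exact sequence in (F2) gives $t(A')\le\max\{t(A)-1,t(F)\}$ and $t(A)\le\max\{t(F),t(A')+1\}=t(A')+1$. This proves the formula. The last claim holds because $(z;1)$ is the lowest alcove of its box.
\end{proof}

\begin{prop}\label{step}
For every special point $z$,
\[
t(z;1)\le\max\{t(z),\ t(z-e_1;1)-1,\ t(z-e_2;1)-1\}.
\]
\end{prop}

\begin{proof}
Let $d$ be the right hand side, $\lambda$ the weight at $z$, and $V=H^0(\omega_\alpha)$. The weights of $V$ are $0$ and the six short roots. The $B$-module $V\otimes\lambda$ has cohomology $V\otimes H^i(z)$, and it maps onto the weight at $z+e_1/p$. All weights of the kernel lie in the closures of the boxes $z-e_1$ and $z-e_2$. Hence $t(z+e_1/p)\le d$. This point is on the wall between $(z-e_2;11)$ and $(z;1)$, so Proposition \ref{wall} gives $t(z;1)\le d$.
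\end{proof}

\begin{prop}\label{frob}
Let $z$ be a regular special point and $y\in[0,1)^2$.
\begin{itemize}
\item[i)] $H^{\nu(z)}(z+y)\ne0$.
\item[ii)] If $z$ is $W$-conjugate to $(1,1)$, this module has the composition factor $L((1,1)-y)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $z+y$ is a weight. Regard $\zeta=py$ and $\mu=-z-\rho$ as weights in the basis $\omega_\alpha,\omega_\beta$. Put $\lambda=(p-1)\rho-\zeta$ and $j=6-\nu(z)$. Then $\lambda$ and $\lambda+p\mu$ are at the points $(1,1)-y$ and $-z-y$, and $H^j(\mu)\neq0$ by (F4).

Let $L=L(\lambda)$ and $M=H^0(\zeta)$. Projection onto the highest weights gives $G_1B$-maps $f\colon L\to Z(\lambda)$ and $M\otimes Z(\lambda)\to St$. The composite $M\otimes L\to St$ is non-zero on the highest weight vector, and a $G_1B$-map between $G$-modules is a $G$-map. By (F5), $I^j$ takes this composite to a non-zero map. That map factors through $1\otimes I^j(f)$, so
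\[
I^j(f)\colon L\otimes H^j(\mu)^{[1]}\to H^j(-z-y)
\]
is non-zero. In case ii) the module $H^j(\mu)$ is trivial, by Proposition \ref{bott} below. Now apply Serre duality, noting that $L^*\cong L$.
\end{proof}

\begin{prop}\label{refl}
Let $\gamma$ be a simple root and suppose $0<c=\langle x,\gamma^\vee\rangle<p$. Put $x'=s_\gamma x$. If $c\notin\Z$, put $x_r=x'+r\gamma$ for the integers $0<r<c$. If $c\in\Z$, there are no $x_r$. Let $k=\max_r t(x_r)$, with $k=-\infty$ if there are none.
\begin{itemize}
\item[i)] If $k=-\infty$, for instance if $c$ is tame, then $H^{i+1}(x')\cong H^i(x)$ for all $i$.
\item[ii)] $t(x)\le\max\{t(x')-1,k\}$ and $t(x')\le\max\{t(x)+1,k+2\}$.
\item[iii)] If only one $x_r$ is not acyclic, then $k\le\max\{t(x),t(x')-2\}$.
\item[iv)] A composition factor of $H^{i+1}(x')$ that occurs in no $H^j(x_r)$ occurs in $H^i(x)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $P\supset B$ be the minimal parabolic subgroup for $\gamma$. Derived induction to $P$ takes $x$ to a dual Weyl module $\nabla$ of the Levi factor, in degree $0$. It takes $x'$ to the corresponding Weyl module $\Delta$, in degree $1$. Both have dimension $pc<p^2$. So the theory of $SL_2$ gives exact sequences of $P$-modules
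\[
0\to K\to\Delta\to\Lambda\to0,\qquad 0\to\Lambda\to\nabla\to K\to0
\]
with $\Lambda$ simple. If $c$ is tame, then $K=0$. Otherwise $K$ is simple of highest weight $x_e$, where $e=\lfloor c\rfloor$.

In the latter case Steinberg's tensor product theorem gives $K\cong\ind_B^P(y)\otimes E^{[1]}$. Here $E$ is the $e$-dimensional simple $P$-module of highest weight $(e-1)\omega_\gamma$, and $0<\langle y,\gamma^\vee\rangle<1$. Hence $H^i(K)\cong H^i(y\otimes E^{[1]})$, and the $B$-module $y\otimes E^{[1]}$ has the weights $x_1,\dots,x_e$. All four claims now follow from the long exact sequences
\begin{gather*}
\cdots\to H^i(K)\to H^{i+1}(x')\to H^i(\Lambda)\to H^{i+1}(K)\to\cdots,\\
\cdots\to H^{i-1}(K)\to H^i(\Lambda)\to H^i(x)\to H^i(K)\to\cdots .\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{bott}
Theorem \ref{main}.i) holds for every classical point $x$. If the negative values of $x$ are tame and $x^+$ is its dominant $W$-conjugate, then $H^{\nu(x)}(x)\cong H^0(x^+)$.
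\end{prop}

\begin{proof}
By Serre duality we may assume that the negative values are tame. If $\langle x,\gamma^\vee\rangle<0$ for a simple root $\gamma$, then $s_\gamma$ removes this negative value and keeps the others. Use Proposition \ref{refl}.i) repeatedly, and finish with (F1).
\end{proof}

\begin{prop}\label{sum}
The module $H^0(\frac14,\frac7{12})$ is simple. Neither $H^0(\frac12,\frac34)$ nor $H^0(\frac14,1)$ has the composition factor $L(\frac14,\frac34)$.
\end{prop}

\begin{proof}
Omit the singular terms in (F6), and use $\chi(s_\gamma x)=-\chi(x)$. This gives
\begin{align*}
J(\tfrac14,\tfrac7{12})&=\chi(-1,\tfrac7{12})+\chi(\tfrac14,\tfrac16)=0,\\
J(\tfrac12,\tfrac34)&=[\chi(-\tfrac14,1)+\chi(\tfrac14,\tfrac34)]+\chi(-\tfrac74,\tfrac34)+\chi(\tfrac94,-1)\\
&=\chi(\tfrac12,\tfrac14)+\chi(\tfrac34,\tfrac14),\\
J(\tfrac14,1)&=[\chi(-\tfrac14,1)+\chi(\tfrac14,\tfrac34)]+[\chi(-\tfrac12,\tfrac54)+\chi(\tfrac12,\tfrac34)]\\
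&\qquad+[\chi(-\tfrac94,1)+\chi(\tfrac32,-\tfrac14)]+\chi(-\tfrac54,1)=\chi(\tfrac12,\tfrac14),
\end{align*}
where each bracket is zero. The surviving terms have $h\le\frac94$, whereas $h(\frac14,\frac34)=\frac{11}4$. Apply (F3).
\end{proof}

\section{Upper bounds}

In this section we prove $t\le\tau$ on the non-classical alcoves of all boxes with admissible corner. By Proposition \ref{wall}, a bound on one alcove holds on all alcoves above it.

\subsection{The induction}

\begin{prop}\label{gen}
Let $z\in Q^\pm$ be admissible. Then $t(z;1)\le\nu(z)$, except that $t(4,-2;1)\le3$ and $t(-4,2;1)\le4$.
\end{prop}

\begin{proof}
As $z$ is classical, $t(z)\le\nu(z)$. Also $t\le5$ on the boxes $z$, $z-e_1$ and $z-e_2$. So Proposition \ref{step} settles the cases $\nu(z)\ge4$ and $z=(-4,2)$.

Only finitely many points of the quadrant with $\nu\le3$ lie coordinatewise below a given one, so we may use induction for the rest. Apart from $z=(-2,1)$, the points $z-e_i$ stay in the quadrant. Proposition \ref{step} gives the inductive step, provided that $\nu(z-e_i)\le\nu(z)+1$ and $z-e_i$ is not one of the two exceptions.

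Suppose $\nu(z-e_i)\ge\nu(z)+2$. Then two neighbours in the list $a+b$, $2a+3b$, $a+2b$, $a+3b$ turn negative in this step. A value that turns negative lies, at $z$, in $\{0\}$, $\{0,1,2\}$, $\{0,1\}$, $\{0,1,2\}$ respectively. Since
\[
b=(2a+3b)-2(a+b)=2(a+2b)-(2a+3b)=(a+3b)-(a+2b),
\]
we get $|b|\le2$ at $z$. The relevant values of $\nu(m,n)$ are
\[
\begin{array}{c|cccccc}
m&1&2&3&4&5&6\\ \hline
n=-2&5&4&3&2&2&1\\
n=-3&5&5&4&4&3&2
\end{array}
\qquad\quad
\begin{array}{c|cccc}
m&-5&-4&-3&-2\\ \hline
n=2&4&3&2&1\\
n=1&5&5&4&3
\end{array}
\]
and $\nu(m,-3)\le2$ for $m>6$.

In $Q^+$ the only double jump is at $(4,-2)$, where Proposition \ref{step} gives the bound $3$. That is still enough for the step to $(5,-2)$. So the proposition holds in $Q^+$.

In $Q^-$ the induction goes through once we know that
\begin{equation}\label{base}
t(-2,1;1)\le3,\quad t(-2,2;1)\le1,\quad t(-3,2;1)\le2,\quad t(-4,3;1)\le2 .
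\end{equation}
We prove this in Section 4.2, using only the cases already settled.
\end{proof}

\subsection{The exceptional boxes}
The alcove $(1,-1;1)$ lies above the classical alcove $(0,-1;7)$, which has $\nu=4$. So $t\le4$ on $D$. Proposition \ref{refl}.i) for $s_\beta$ then gives $t\le3$ on $-D$.

Each row of Table 2 is an application of Proposition \ref{refl}.ii). A subscript is an upper bound for $t$, and $\circ$ means acyclic. The underlined point gets its bound from the others in its row. Each of those is classical, or lies in a box of $Q^+$ covered by Proposition \ref{gen}, or is bounded by an earlier row. In rows 2--8 the underlined point lies on a lower wall of the alcove in the last column. The alcove beneath that wall is already known to satisfy a bound larger by $1$. So Proposition \ref{wall} gives the last column.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.45}
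\[
\begin{array}{c|c|l|l|l|l}
&\gamma&x'&x_r&x&\\ \hline
1&\alpha&(-\frac74,\frac34)_4&(\frac14,-\frac14)_\circ&\underline{(\frac74,-1)}_3&\\
2&\alpha&(-\frac94,1)_4&(-\frac14,0)_\circ,\ (\frac74,-1)_3&\underline{(\frac94,-\frac54)}_3&t(2,-2;8)\le3\\
3&\beta&\underline{(\frac92,-\frac{11}6)}_2&(\frac32,\frac16)_0&(-1,\frac{11}6)_1&t(4,-2;3)\le2\\
4&\beta&(\frac52,-\frac74)_4&(-\frac12,\frac14)_\circ&\underline{(-\frac{11}4,\frac74)}_3&t(-3,1;8)\le3\\
5&\beta&(3,-\frac{11}6)_3&(0,\frac16)_\circ&\underline{(-\frac52,\frac{11}6)}_2&t(-3,1;11)\le2\\
6&\beta&(6,-\frac{17}6)_2&(3,-\frac56)_1,\ (0,\frac76)_\circ&\underline{(-\frac52,\frac{17}6)}_1&t(-3,2;11)\le1\\
7&\alpha&\underline{(-4,\frac{29}{12})}_3&\text{none}&(4,-\frac{19}{12})_2&t(-4,2;3)\le3\\
8&\beta&(5,-\frac{17}6)_3&(2,-\frac56)_2,\ (-1,\frac76)_1&\underline{(-\frac72,\frac{17}6)}_2&t(-4,2;11)\le2
\end{array}
\]
\caption{Upper bounds}
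\end{table}

The alcoves $(-2,1;1)$, $(-3,2;1)$, $(-4,3;1)$ lie above $(-2,0;11)$, $(-3,1;11)$, $(-4,2;11)$ respectively. The wall between $(-3,2;7)$ and $(-2,2;1)$ contains the classical point $(-2,\frac{13}6)$, where $\nu=1$. So Proposition \ref{wall} gives \eqref{base}.

Row 1 and Proposition \ref{refl}.i) give $t(-\frac54,1)\le2$. This point is on the wall between $(-2,0;12)$ and $(-2,1;2)$, so $t(-2,1;2)\le2$.

\subsection{The last alcove}
It remains to show $t(A)\le2$ for $A=(2,-2;12)$. This also bounds $(3,-2;6)$, which lies above $A$, and completes the upper bounds in Table 1.

Let $F$ be the wall between $A$ and $A'=(2,-1;2)$. Both $F$ and $A'$ are classical with $\nu=2$. So $H^3(F)=0$ and $H^2(A')\cong H^0(0,0;6)$. By the sequence in (F2), $H^3(A)$ is a quotient of $H^0(0,0;6)$.

Translate onto the wall $11|12$ of $A$. We find that $H^3(\frac{11}4,-\frac76)$ is a quotient of $H^0(\frac14,\frac7{12})$, which is simple by Proposition \ref{sum}. If this quotient were non-zero, $L(0,0;5)$ would be a composition factor of $H^3(A)$. But $(0,0;5)$ has the upper wall $5|7$, which is $W_{\rm aff}$-conjugate to $F$. So we would get $H^3(F)\ne0$, a contradiction.

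Since $t(2,-2;11)\le3$, it follows that $t(\frac{11}4,-\frac76)\le2$, and then that $t(A)\le2$.

\section{Lower bounds}

We now prove $t\ge\tau$ on the non-classical alcoves. A lower bound on one alcove holds on all alcoves below it.

\subsection{The boxes that are not exceptional}
Let $z\in Q^\pm$ be non-exceptional. If $z$ is regular, Proposition \ref{frob} gives $t\ge\nu(z)$ on the whole box.

If $z$ is singular, it is $(-2,2)$, or a multiple $k\ge3$ of a short root, or a multiple $k\ge2$ of a long root. In each case its negative values are at most $-2$, and at most $-3$ if the value is $2a+3b$ or $a+3b$. Therefore the points
\[
z+\theta e_1\quad(0<\theta\le1),\qquad z+\theta e_2\quad(0<\theta<1)
\]
are regular with $\nu=\nu(z)$. Proposition \ref{frob} for $z+e_1$ gives $t(z;12)\ge t(z+e_1;6)\ge\nu(z)$. By (F4) we also have $t\ge\nu(z)$ on the walls in the left and bottom edges.

\subsection{The exceptional boxes}
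By (F4) only the bold entries need proof. Alcove $12$ of the boxes $(1,-2)$, $(4,-3)$, $(-4,1)$ has $t\ge5,4,5$ respectively. As $t$ drops by at most $1$ across a wall,
\[
t(1,-1;2),\ t(2,-2;6),\ t(-3,1;6),\ t(-4,2;2)\ \ge4,\qquad t(4,-2;2)\ge3 .
\]
Applying $s_\beta$ to $(1,-1;2)$ gives $t(-2,0;12)\ge3$. Next, $(3,-2;7)$ lies below $(4,-2;2)$. The alcoves $(3,-2;12)$ and $(4,-2;12)$ lie below $(5,-2;6)$, where $t\ge2$.

Every bold entry not yet covered follows from one of the bounds in the last column of Table 3. In each row $x$ lies in the closure of the alcove named, so it suffices to bound $t(x)$.

\begin{table}[ht]\small
\renewcommand{\arraystretch}{1.45}
\[
\begin{array}{c|c|l|l|l|l}
&\gamma&x'&x_r&x&\\ \hline
1&\alpha&(-\frac{11}4,1)&(-\frac34,0)_\circ,\ (\frac54,-1)&(\frac{11}4,-\frac74)&t(2,-2;7)\ge4\\
2&\beta&(\frac{11}4,-\frac74)&(-\frac14,\frac14)_\circ&(-\frac52,\frac74)&t(-3,1;10)\ge3\\
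3&\beta&(\frac32,-\frac54)&(-\frac32,\frac34)_\circ&(-\frac94,\frac54)&t(-3,1;7)\ge4\\
4&\beta&(\frac92,-\frac{17}9)&(\frac32,\frac19)&(-\frac76,\frac{17}9)&t(-2,1;12)\ge2\\ \hline
5&\beta&(\frac32,-\frac43)&(-\frac32,\frac23)&(-\frac52,\frac43)&\\
6&\alpha&(-\frac52,\frac43)&(-\frac12,\frac13),\ (\frac32,-\frac23)&(\frac52,-\frac76)&t(2,-2;11)\ge3\\
7&\beta&(\frac{19}4,-\frac{11}4)&(\frac74,-\frac34),\ (-\frac54,\frac54)&(-\frac72,\frac{11}4)&t(-4,2;10)\ge3\\
8&\beta&(\frac{23}4,-\frac{11}4)&(\frac{11}4,-\frac34),\ (-\frac14,\frac54)&(-\frac52,\frac{11}4)&t(-3,2;10)\ge2
\end{array}
\]
\caption{Lower bounds}
\end{table}

In row 1, $x'$ is classical with $t(x')=4$, and $t(x_2)\ge\nu(x_2)=4$. So Proposition \ref{refl}.iii) gives $t(x)\ge4$. Rows 2 and 3 follow from Proposition \ref{refl}.i), since $t(x')\ge4$ by row 1 and $t(x')\ge5$ by Proposition \ref{frob}, respectively. In row 4, $x'$ lies in $(4,-2;2)$ and $t(x_1)=0$, so Proposition \ref{refl}.ii) gives $t(x)\ge2$.

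In the other rows we use Proposition \ref{refl}.iv) to carry along the composition factor from Proposition \ref{frob}.ii). That proposition applies because $(1,-2)$, $(4,-3)$ and $(5,-3)$ are $W$-conjugate to $(1,1)$.

In row 5, $H^5(x')$ has the factor $L(\frac12,\frac13)$, for which $h=2$. The points $x_r$ in rows 5 and 6 have $h\le\frac32$. By (F3) this factor passes to $H^4(-\frac52,\frac43)$, and then to $H^3(\frac52,-\frac76)$.

In row 7, $H^4(x')$ has the factor $L(\frac14,\frac34)$, for which $h=\frac{11}4$. The points $x_r$ have $h\le\frac52$, so $H^3(x)\ne0$.

In row 8, $H^3(x')$ has the same factor. The points $x_r$ are classical, and their only cohomology modules are $H^0(\frac12,\frac34)$ and $H^0(\frac14,1)$. By Proposition \ref{sum} these do not contain the factor, so $H^2(x)\ne0$.

\section{The remaining cases}

\subsection{Walls}
Let $x$ be an admissible non-classical point on the wall between $A<A'$. Its box has an admissible corner and contains $A'$. We know $t(A')=\tau(A')$ and $t(x)\le t(A')$. Equality holds if $t(A)=t(A')$, by Proposition \ref{wall}. It also holds if $x$ is regular with $\nu(x)=t(A')$, by (F4). Together with Section 5.1 this gives $t(x)=\tau(x)$ in all non-exceptional boxes.

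In an exceptional box we are left with the walls across which $t$ drops and which either are singular or have a bold entry on their upper side. Table 1 shows that nine such walls are non-classical.

One is the singular wall through $x=(-\frac74,\frac76)$. Since $-x$ lies in the box $(1,-2)$, we have $H^5(-x)\ne0$, that is, $H^1(x)\ne0$. As $H^0(x)=0$, (F4) gives $t(x)=2$.

Another is the wall through $(\frac74,-1)$, where $\nu=3$. There $t=3$ by row 1 of Table 2.

On each of the other seven, $a$ or $b$ is an integer. Proposition \ref{refl}.i) reflects it to a wall that is already settled:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c}
x&s_\gamma x&t(s_\gamma x)&t(x)\\ \hline
(\frac{17}4,-2),\ (\frac{19}4,-2)&(-\frac74,2),\ (-\frac54,2)&1&2\\
(-\frac{15}4,2),\ (-\frac{13}4,2)&(\frac94,-2),\ (\frac{11}4,-2)&4&3\\
(-3,\frac{19}{12})&(3,-\frac{17}{12})&3&4\\
(-3,\frac{11}6),\ (-4,\frac{17}6)&(3,-\frac76),\ (4,-\frac76)&2&3
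\end{array}
\]
So $t(x)=t(A')-1$ on the segments \eqref{seg}, and $t(x)=t(A')$ elsewhere. We have proved that $t=\tau$ at every admissible non-classical point.

\subsection{Proof of Theorem \ref{main}}
Part i) is Proposition \ref{bott}. In part ii) both $x$ and $-x$ are admissible and non-classical. By Serre duality, the lowest and highest non-vanishing degrees are $6-\tau(-x)$ and $\tau(x)$. We claim that they differ by at most $2$, that is, $\tau(x)+\tau(-x)\le8$.

As $\tau\le5$, it suffices to show that $\tau(x)=5$ implies $\tau(-x)\le3$. If $\tau(x)=5$, the box $z=(m,n)$ of $x$ has $z\in Q^\pm$ and $\nu(z)=5$. The point $-x$ lies in the closure of the box $z^*=(-m-1,-n-1)\in Q^\mp$, and $z^*$ is admissible.
\begin{itemize}
\item If $z\in Q^+$, then $m+n\le-1$. So $z^*\neq(-4,2)$, and at $z^*$ we have $a+2b\ge m-1\ge0$.
\item If $z\in Q^-$, then $m+3n\le-1$. So at $z^*$ we have $2a+3b\ge3n-3\ge0$.
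\end{itemize}
In both cases $\nu(z^*)\le3$, and Proposition \ref{gen} gives $t(-x)\le3$.

A gap would therefore mean that the non-vanishing degrees are exactly $i$ and $i+2$. One of these differs from $\nu(x)$ and has no non-vanishing neighbour, contrary to (F4). \qed

\begin{rem}\label{corr}
The alcoves $(0,0;k)$ are called $A_1,\dots,A_8,A_{11},A_{13},A_{15},A_{16}$ in \cite{AK}. Rows 6--8 of Table 3 replace the arguments with decomposition numbers given there for $A_7^y$, $A_{22}^x$ and $A_{33}^s$.

Section 4.2 of the arXiv version of \cite{AK}, which is the version we consulted, records $H^4=0$ on the walls $F^z_{10/12}$ and $F^z_{11/12}$. These are the walls $10|11$ and $11|12$ of the box $(-4,1)$. On them $\nu=3$ and $H^6=0$, while $H^5\ne0$ by Proposition \ref{frob}. So $H^4\neq0$ by (F4). Propositions 3.1 and 3.4 of \cite{AK} lead to the same conclusion.
\end{rem}

\section{The quantum case}

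Let $q\in\mathbb C$ be a root of unity whose order $l>5$ is prime to $6$. Let $U_q$ be Lusztig's quantum group of type $G_2$ at $q$, and let $H^i_q$ be derived induction from its negative Borel subalgebra, as in \cite{APW1}. Use the coordinates of Section 2 with $l$ in place of $p$. Declare every integer tame and every point admissible.

\begin{thm}
Statements i) and ii) of Theorem \ref{main} hold for $H^i_q(x)$ for all weights $x$.
\end{thm}

\begin{proof}
The tensor identity, the rank one theory and (F1)--(F6) hold for $U_q$. See \cite{APW1,APW2,AW,A03}, and also \cite{RH} for Kempf's theorem and \cite{AKu} for the sum formula. In (F4) the base ring is $\mathbb C[v]$ localized at $v-q$. In (F5) the small quantum group replaces $G_1$, and $H^j(\mu)$ is taken for the complex group of type $G_2$.

The bound $c<p$ in Proposition \ref{refl} served only to make the Frobenius twisted $SL_2$-modules in its proof simple. They now come from characteristic $0$ and are simple for every $c$. That bound was the only source of our restrictions on $x$, so Sections 3--6 apply to all weights.
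\end{proof}

\end{document}
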